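\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\title{A Ramsey theorem for matroids and\\ unavoidable gain-graph geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
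\maketitle

\begin{abstract}
We prove that every matroid of sufficiently large rank with no long line as a minor can be contracted, deleting only loops and parallel elements, to a large truncation of a free matroid, a Dowling geometry, or a projective geometry.
No member of this list can be omitted.
This extends the partition theorems of Ramsey, of Graham and Rothschild, and of Graham, Leeb, and Rothschild to the flats of every such matroid.
It also classifies the sequences of geometries in which contracting any point gives the preceding term.

We then find the corresponding list when the matroid has a large clique minor and one specified element must survive.
Here Dowling geometries are replaced by geometries built from group actions in which no non-identity element fixes two points.
These include the universal models whose existence Walsh conjectured for his matroids from gain graphs over Frobenius groups.
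\end{abstract}

\section{Introduction}

In this paper a \emph{contraction} of a matroid $M$ is a matroid of the form $\si(M/C)$.
The contractions of $M$ therefore correspond to the upper intervals of its lattice of flats.
Three classical families are closed under contraction: the free matroids, the Dowling geometries over a finite group \cite{Dowling}, and the projective geometries over a finite field.
Each has its own partition theorem, due respectively to Ramsey \cite{Ramsey}, to Graham and Rothschild \cite{GR}, and to Graham, Leeb, and Rothschild \cite{GLR}.

Kahn and Kung \cite{KK} proved that, apart from two degenerate families, these are the only sequences of universal models for minor-closed classes that are closed under direct sums.
Walsh \cite{Walsh} recently built further classes from gain graphs over Frobenius groups.
They are not closed under direct sums, and he conjectured that they have universal models nonetheless.
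This raises the question of which geometries are forced when direct sums, universal models, and the gain graph itself are all removed from the hypotheses.
Our main result gives an answer.
We write $\cU(\ell)$ for the class of matroids with no $U_{2,\ell+2}$-minor.

\begin{theorem}\label{thm: main}
For all integers $\ell,n\ge 2$ and $c\ge1$ there is an integer $R$ with the following property.
If $M\in\cU(\ell)$ has rank at least $R$ and its flats are colored with $c$ colors, then $M$ has a flat $F$ of corank $n$ so that
\begin{enumerate}[label=$(\roman*)$]
\item $\si(M/F)$ is a truncation of a free matroid, of a Dowling geometry, or of a projective geometry, and
\item the color of a flat containing $F$ depends only on its rank.
\end{enumerate}
\end{theorem}

A truncation may lower the rank by any amount $k\ge0$.
The $k$-fold truncations of each family are closed under contraction and lie in some $\cU(\ell)$, so none can be left out.
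The excluded line is needed as well: if $q$ is large compared with $r$, then a random $2$-coloring of the hyperplanes of $\PG(r-1,q)$ almost surely puts both colors above every flat of corank two.
Theorem \ref{thm: main} has the following consequences.

\begin{itemize}[leftmargin=1.5em]
\item Suppose that $M_1,M_2,\dots$ are simple matroids with $r(M_n)=n$ and $\si(M_n/e)\cong M_{n-1}$ for every $e$.
Then they are the $k$-fold truncations of one of the three families (Corollary \ref{cor: uniform}).
Sequences of this kind go back to Dowling \cite{Dowling}, and supersolvable ones are studied by Hopkins \cite{Hopkins}.
We assume neither supersolvability nor closure under direct sums.

\item Every $\GF(q)$-representable matroid of large rank contracts to a large free matroid, circuit, Dowling geometry, or projective geometry (Corollary \ref{cor: representable}).

\item Dually, if a matroid has large corank and no $U_{\ell,\ell+2}$-minor, then every $c$-coloring of its circuits is constant on the circuits of some restriction of corank $n$.
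\end{itemize}

Walsh's matroids are elementary lifts of frame matroids, so they collapse to frame matroids when the lifting element is contracted.
They appear once we forbid this.
Call an action of a finite group $\Gamma$ on a finite nonempty set $S$ \emph{Frobenius} if each non-identity element fixes at most one point; we do not require transitivity.
In Section \ref{sec: geometries} we associate a matroid $Q_m(\Gamma,S)$ with the equations $x_u=\gamma x_v$ and $x_u=s$ in $m$ unknowns.
We similarly associate a matroid $P_m(q,A)$ with the linear equations in $m$ unknowns from a finite $\GF(q)$-vector space $A$.
Each has one additional element, its \emph{tip}.

\begin{theorem}\label{thm: pointed}
For all integers $\ell\ge2$ and $n\ge3$ there is an integer $R$ with the following property.
If $M\in\cU(\ell)$ has an $M(K_R)$-minor and $h$ is a non-loop of $M$, then $M$ has a rank-$n$ contraction $M'$ containing $h$ so that either
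\begin{enumerate}[label=$(\roman*)$]
\item $M'$ is a truncation of some $Q_m(\Gamma,S)$ or $P_m(q,A)$, with $h$ as the tip, or
\item $h$ is a coloop of $M'$, and $M'\backslash h$ is a truncation of a Dowling geometry or of a projective geometry.
\end{enumerate}
\end{theorem}

Again each family is closed under the permitted contractions.
Walsh \cite[Theorem 1.2]{Walsh} showed that Frobenius groups are forced in suitable elementary lifts of the frame matroids of complete gain graphs.
Theorem \ref{thm: pointed} finds them with no graph, group, or frame matroid in the hypotheses.
The geometries $Q_m(\Gamma,S)$ also give a short proof of his conjecture on universal models (Proposition \ref{prop: universal}).
Walsh announces in \cite{Walsh} a plan to prove that conjecture, together with an unavoidable-minor theorem for dense elementary lifts of frame matroids.

Contractions in our sense are also called parallel minors.
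Unavoidable ones were found, under connectivity hypotheses, for graphs by Chun, Ding, Oporowski, and Vertigan \cite{CDOV} and for regular matroids by Chun and Oxley \cite{CO}.
When deletion is allowed, the Growth Rate Theorem \cite{GKW} finds cliques and projective geometries in dense matroids, and Geelen, Nelson, and Walsh \cite{GNW} find Dowling geometries or lift geometries.
Such a minor is only a spanning restriction of a contraction, and our task is to control all of the other points.
For this we rely on the Growth Rate Theorem, a theorem of Geelen and Nelson \cite{GN}, and the three classical partition theorems.
The companion problem for lower intervals, that is, for unavoidable flats, is studied in \cite{Ge,GK,GKN}.

Section \ref{sec: prelim} defines the geometries and states the results that we quote, and Section \ref{sec: lemmas} contains three general lemmas.
We prove Theorem \ref{thm: main} in Section \ref{sec: main} and Theorem \ref{thm: pointed} in Section \ref{sec: pointed}.
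Consequences follow in Section \ref{sec: consequences}, and open problems in Section \ref{sec: future}.

\section{Preliminaries}\label{sec: prelim}

Our terminology follows Oxley \cite{Oxley}.
We write $\varepsilon(M)$ for the number of points of $M$.
Sets are \emph{mutually skew} if the rank of their union is the sum of their ranks.
It is sometimes convenient to regard contracted elements as loops.

A matroid $M$ is a \emph{quotient} of a matroid $X$ on the same ground set if every flat of $M$ is a flat of $X$.
In that case $r_M(Z)=r_M(\cl_X(Z))\le r_X(Z)$ for all $Z$, the matroid $M/C$ is a quotient of $X/C$, and $M=X$ if their ranks agree \cite[Section 7.3]{Oxley}.
The truncation $T^k(X)$ has rank function $\min(r_X(Z),r(X)-k)$.
If $r_X(F)\le r(X)-k$, then $T^k(X)/F=T^k(X/F)$.

\subsection{The geometries}\label{sec: geometries}

Given a Frobenius action of $\Gamma$ on $S$, let $\Gamma_1$ consist of the identity and the elements with no fixed point.
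If every stabilizer is trivial then $\Gamma_1=\Gamma$, and if some stabilizer is $\Gamma$ then $\Gamma_1$ is trivial.
Otherwise $\Gamma$ has a proper nontrivial malnormal subgroup.
It is then a Frobenius group, the nontrivial stabilizers are its complements, and $\Gamma_1$ is its kernel (see \cite[Section 2.1]{Walsh}).
So $\Gamma_1$ is always a normal subgroup.

We consider two systems of equations in unknowns $x_1,\dots,x_m$, each with an underlying matroid $N$.
\begin{itemize}[leftmargin=1.5em]
\item In the first, the unknowns range over $S$.
The equations are the \emph{edges} $x_u=\gamma x_v$ with $u\ne v$ and $\gamma\in\Gamma$, identified with $x_v=\gamma^{-1}x_u$, and the \emph{constants} $x_u=s$ with $s\in S$.
Here $N$ is the frame matroid \cite{Zaslavsky} of the corresponding $(\Gamma/\Gamma_1)$-gain graph, with each constant regarded as an unbalanced loop.

\item In the second, the unknowns range over a finite $\GF(q)$-vector space $A$.
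The equations are $\sum_i v_ix_i=a$ with $0\ne v\in\GF(q)^m$ and $a\in A$, taken up to scaling.
Here $N$ is represented by the vectors $v$.
\end{itemize}
A set of equations is \emph{consistent} if it has a solution.
Both systems have the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item Each independent set of $N$ is consistent.
\item If $Z$ is consistent and $e\in\cl_N(Z)$, then $e$ holds at every solution of $Z$ or at none.
\end{enumerate}
For the second system this is linear algebra.
For the first, $(a)$ holds because every gain outside $\Gamma_1$ has a fixed point.
For $(b)$, the solution of $Z$ is unique on each component that is unbalanced in $N$, and $e$ either involves only such components or closes a cycle with gain in $\Gamma_1$.

By $(a)$ and $(b)$, a set is consistent exactly when its fundamental circuits with respect to one of its bases are consistent.
So the consistent circuits form a linear class of $N$.
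Adding an inconsistent loop $h$ and taking the associated elementary lift \cite{Brylawski} gives the following matroids.

\begin{definition}
The matroids $Q_m(\Gamma,S)$ and $P_m(q,A)$ consist of the equations of the first and second systems, respectively, together with a \emph{tip} $h$.
A set $Z$ has rank $r_N(Z)$ if it avoids $h$ and is consistent, and has rank $r_N(Z-h)+1$ otherwise.
\end{definition}

Let $Y_m$ denote either of these simple rank-$(m+1)$ matroids.
A flat $F$ of $Y_m$ is \emph{affine} if $h\notin F$, and its \emph{dimension} is then $m-r(F)$.
An affine flat of dimension $j$ consists of the equations that become identities under a substitution in $j$ new unknowns $y_1,\dots,y_j$.
For $Q_m(\Gamma,S)$, each $x_u$ is replaced by an element of $S$ or by some $\gamma y_i$, and every $y_i$ is used.
For $P_m(q,A)$, the vector $x$ is replaced by $x^0+Ly$, where $x^0\in A^m$ and $L$ is an $m\times j$ matrix of rank $j$ over $\GF(q)$.
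The substitution gives an isomorphism $\si(Y_m/F)\cong Y_j$ that preserves the tip.

The affine flats of $Q_m(\Gamma,S)$ are the parameter sets of \cite{GR}, and they form one of the posets studied by Bibby and Gadish \cite{BG}.
For $A\ne0$, the matroid $P_m(q,A)$ is, after simplification, a complete principal truncation \cite{Brylawski} of a projective geometry.

\begin{example}
If $|S|=1$ or $A=0$, then the tip is a coloop.
Deleting it leaves the Dowling geometry $Q_m(\Gamma)$ or $\PG(m-1,q)$, respectively.
The constants are the \emph{joints} of $Q_m(\Gamma)$.
\end{example}

\begin{example}\label{ex: Walsh}
Let $\Gamma$ be a Frobenius group with set $\cA$ of complements, and let $S$ be the set of cosets of one complement.
Regard $x_u=s$ as a loop at $u$ with a non-identity gain fixing $s$, and $h$ as a loop with a non-identity gain in $\Gamma_1$.
A cycle with gain in $\Gamma_1$ is consistent exactly when it is balanced.
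A handcuff or theta circuit of $N$ is consistent exactly when its gains can be switched into one stabilizer.
So $Q_m(\Gamma,S)$ is Walsh's matroid $M(\Gamma,\Gamma_1,\cA,G,\psi)$ for this gain graph.
\end{example}

We will recognize these geometries from their lines.

\begin{lemma}\label{lem: lines}
Let $Y$ be $Q_m(\Gamma)$, $Q_m(\Gamma,S)$, or $P_m(q,A)$.
If $M$ is a simple matroid on $E(Y)$ in which every line of $Y$ has rank two, then $M$ is a quotient of $Y$.
\end{lemma}
\begin{proof}
Let $Z$ be a flat of $M$, so $Z$ contains the line of $Y$ through any two of its elements.
We show that $Z$ is a flat of $Y$.
For $P_m(q,A)$, either $Z$ contains $h$ and all equations whose left sides lie in some subspace, or $Z$ is the graph of a linear map from a subspace to $A$.
Both are flats.

The Dowling case follows from the case $|S|=1$, so let $Y=Q_m(\Gamma,S)$.
A line with at least three points contains $h$, or is a balanced triangle, or consists of the equations in $x_u$ and $x_v$ that hold at some pair $(s,t)$.
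By the triangles, each path of edges in $Z$ is matched by a single edge of $Z$ with the same ends and gain.
By the lines of the last type, two edges with the same ends and with gains in different cosets of $\Gamma_1$ force a constant into $Z$, and constants spread along edges.
So the set $U$ of vertices with a constant in $Z$ is a union of components, and every other component is complete and is balanced modulo $\Gamma_1$.

If $h\in Z$, then $Z$ is a union of lines through $h$ (or is $\{h\}$) and contains every equation on $U$, so $Z-h$ is a flat of $N$.
If $h\notin Z$, then the other components are balanced and each vertex in $U$ has just one constant.
The edges of $Z$ on $U$ are exactly those that these constants satisfy, so $Z$ is an affine flat.
\end{proof}

\subsection{Partition theorems}

A \emph{standard sequence} $(X_m)$ is one of $(U_{m,m})$, $(Q_m(\Gamma))$ for a fixed finite group $\Gamma$, or $(\PG(m-1,q))$ for a fixed $q$.

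\begin{theorem}[\cite{GLR,GR,Ramsey}]\label{thm: classical}
Fix $n$, $c$, and a standard sequence $(X_m)$.
For all large $m$ and every $c$-coloring of the flats of $X_m$, there is a flat $F$ of corank $n$ so that the color of a flat containing $F$ depends only on its rank.
The same holds for the affine flats of $Q_m(\Gamma,S)$ or $P_m(q,A)$, with dimension in place of corank.
\end{theorem}

These theorems are usually stated for one rank at a time, and the form above follows by iteration.
For $Q_m(\Gamma,S)$ this is the theorem of \cite{GR} with group $\Gamma$ and constants from $S$.
For $P_m(q,A)$ it is proved in \cite{GLR}, where all values of $\dim A$ are treated together to obtain the vector-space and affine-space theorems.

\subsection{Density and spanning cliques}

\begin{theorem}[Growth Rate Theorem \cite{GKW}]\label{thm: GRT}
For each minor-closed class $\cM\subseteq\cU(\ell)$ there is a positive integer $\lambda$ so that one of the following holds:
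\begin{enumerate}[label=$(\roman*)$]
\item $\varepsilon(M)\le\lambda r(M)$ for all $M\in\cM$;
\item $\cM$ contains all graphic matroids, and $\varepsilon(M)\le\lambda r(M)^2$ for all $M\in\cM$;
\item for some $q$, the class $\cM$ contains all $\GF(q)$-representable matroids, and $\varepsilon(M)\le\lambda q^{r(M)}$ for all $M\in\cM$.
\end{enumerate}
\end{theorem}

A matroid is \emph{framed} by a basis $B$ if each element is spanned by at most two elements of $B$.
It is a \emph{$B$-clique} if, in addition, each pair in $B$ lies in a triangle.
For example, $M(K_{m+1})$ is a $B$-clique for any spanning star $B$.

\begin{theorem}[{Geelen and Nelson \cite[Theorem 1.2]{GN}}]\label{thm: GN}
For all $s,p\ge2$ there is an integer $d$ with the following property.
If $M$ has a spanning $B$-clique restriction, no $U_{s,2s}$-minor, and no rank-$p$ projective geometry minor, then $d$ elementary lifts and projections turn $M$ into a matroid $\widehat M$ framed by $B$.
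\end{theorem}

In particular $|r_M(Z)-r_{\widehat M}(Z)|\le d$ for all $Z$.
Note that matroids in $\cU(\ell)$ have no $U_{\ell,2\ell}$-minor.

\section{Three lemmas}\label{sec: lemmas}

The first lemma is the source of the truncations in Theorem \ref{thm: main}.

\begin{lemma}\label{lem: quotient}
Fix a standard sequence $(X_m)$ and integers $t\ge0$ and $n\ge2$.
For all large $m$, every quotient $M$ of $X_m$ with $r(M)\ge m-t$ has a contraction isomorphic to $T^k(X_{n+k})$ for some $k\le t$.
\end{lemma}
\begin{proof}
Color each flat $F$ of $X_m$ of corank at most $n+t$ by $r(M)-r_M(F)$, which lies between $0$ and $n+t$.
Theorem \ref{thm: classical} gives a flat $F_0$ of corank $n+t$ so that the rank of a set in $M/F_0$ is a function of its rank in $X_m/F_0$.
A basis of $X_m/F_0$ is then a uniform restriction of $M/F_0$, so this function is $i\mapsto\min(i,\rho)$, where $\rho=r(M/F_0)$.
Thus $M/F_0$ is a truncation of $X_m/F_0$.
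Since $\rho\ge(m-t)-(m-n-t)=n$, we may contract further to reach rank $n$.
\end{proof}

\begin{lemma}\label{lem: skew}
For each integer $\rho\ge0$ and each function $f\colon\mathbb Z_{\ge0}\to\mathbb Z_{>0}$ there is an integer $p$ with the following property.
If $Z_1,\dots,Z_p$ are sets of rank at most $\rho$ in a matroid $M$, then there are sets $I$ and $J$ of indices so that $|J|=f(|I|)$, each index in $I$ precedes each index in $J$, and the sets $Z_j$ with $j\in J$ are mutually skew in $M/\bigcup_{i\in I}Z_i$.
\end{lemma}
\begin{proof}
Let $p_0=0$ and $p_{i+1}=p_i+f(p_i)$.
By Ramsey's theorem we may pass to $p_{\rho+1}+1$ of the sets so that the union of any $j$ of them has a rank $g(j)$ depending only on $j$.
The differences $g(j+1)-g(j)$ lie in $\{0,\dots,\rho\}$ and are non-increasing, by submodularity.
So they are constant for $p_i\le j\le p_{i+1}$, for some $i\le\rho$.
Take the first $p_i$ indices as $I$ and the next $f(p_i)$ as $J$.
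\end{proof}

The last lemma is the familiar passage from four joints to a group, as in Kahn and Kung \cite{KK}.
We prove it because we need a form with only local hypotheses.

\begin{lemma}\label{lem: group}
Let $V$ be a set with $|V|\ge4$.
Let $H_{uv}=H_{vu}$, for distinct $u,v\in V$, be disjoint nonempty sets in a simple matroid.
Suppose that, for all distinct $u,v,w,z$ and all $a\in H_{uv}$, $b\in H_{vw}$, and $e\in H_{wz}$, the line through $a$ and $b$ has exactly one point $ab$ in $H_{uw}$, and $\{a,b,e\}$ spans at most one point of $H_{uz}$.
Then there are a group $\Gamma$ and bijections $\psi_{uv}\colon H_{uv}\to\Gamma$ so that $\psi_{vu}(a)=\psi_{uv}(a)^{-1}$ and $\psi_{uw}(ab)=\psi_{uv}(a)\psi_{vw}(b)$.
\end{lemma}
\begin{proof}
The second hypothesis gives $(ab)e=a(be)$.
Fix distinct elements $0,1\in V$.
For distinct $u,v\ne0$, let $\Phi_{uv}$ be the set of maps $p\mapsto pa$ from $H_{0u}$ to $H_{0v}$, where $a\in H_{uv}$.
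These are bijections with inverses in $\Phi_{vu}$, and exactly one $a$ takes a given point to another given point.
A map in $\Phi_{uv}$ followed by one in $\Phi_{vw}$ lies in $\Phi_{uw}$ when $u\ne w$.

Identify each $H_{0u}$ with $H_{01}$ by a map in $\Phi_{1u}$.
Then every $\Phi_{uv}$ contains the identity, and composing with it gives $\Phi_{uv}=\Phi_{uw}=\Phi_{wv}$ for distinct nonzero $u,v,w$.
So all of these sets equal one group $\Gamma$, acting regularly on $H_{01}$ from the right.
Let $\psi_{uv}(a)$ be the map defined by $a$.
Finally, choose a base point to identify $H_{01}$ with $\Gamma$, use this to define each $\psi_{0u}$, and put $\psi_{u0}(p)=\psi_{0u}(p)^{-1}$.
\end{proof}

\section{The unavoidable contractions}\label{sec: main}

We will deduce Theorem \ref{thm: main} from the following statement about classes.

\begin{theorem}\label{thm: class}
Let $\cC\subseteq\cU(\ell)$ be a class of simple matroids of unbounded rank that is closed under isomorphism and contraction.
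There are a standard sequence $(X_m)$ and an integer $k\ge0$ so that $T^k(X_{n+k})\in\cC$ for all $n\ge2$.
If every $M(K_m)$ is a minor of a member of $\cC$, then $(X_m)$ can be taken to consist of Dowling geometries or projective geometries.
\end{theorem}

If $T^k(X_{n+k})\in\cU(\ell)$, then $|E(X_{k+2})|\le\ell+1$, which leaves finitely many choices for $k$ and $(X_m)$.
It therefore suffices to find a rank-$n$ truncation in $\cC$ for each $n\ge2$ separately.
Fix $n$, and let $\cM$ be the class of minors of members of $\cC$.
Each simple matroid in $\cM$ is a spanning restriction of a member of $\cC$.
We treat the three outcomes of Theorem \ref{thm: GRT} for $\cM$ in turn.
The first is impossible if $\cM$ contains every $M(K_m)$, so Lemmas \ref{lem: linear}, \ref{lem: quadratic}, and \ref{lem: exponential} together prove Theorem \ref{thm: class}.

\subsection{Linear density}

\begin{lemma}\label{lem: linear}
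In case $(i)$ of Theorem \ref{thm: GRT}, the class $\cC$ contains a rank-$n$ truncation of a free matroid.
\end{lemma}
\begin{proof}
Let $a=3\lambda$ and $b=\lambda a^2$.
We first find many small cocircuits.

\begin{claim}
For each $p$, some member of $\cC$ has $p$ cocircuits of size at most $b$, each containing an element that lies in none of the others.
\end{claim}
\begin{proof}
Let $M\in\cC$ have large rank and an ordered basis $B$.
For $I\subseteq B$ write $M_I=M/(B-I)$.
If $J\subseteq I$, then each parallel class $P$ of non-loops of $M_J$ is a union of parallel classes of $M_I$.
Let $w(P,I)$ be their number.

For each $a$-subset $J$ of $B$, fix an ordering of the at most $\lambda a$ classes $P$ of $M_J$.
Color each $3a$-subset $I$, with middle third $J$, by the list of numbers $w(P,I)$.
The number of colors depends only on $\lambda$, so $B$ has a monochromatic subset $B'$ of size $(p+2)a$.
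Replacing $M$ by $\si(M_{B'})$, we may assume that $B=B'$.
Divide $B$ into consecutive blocks $J_0,\dots,J_{p+1}$ of size $a$.

Fix $1\le i\le p$, let $J=J_i$, and let $I_0=J_{i-1}\cup J\cup J_{i+1}$.
Call a class $P$ of $M_J$ \emph{heavy} if $|P|>a$.
We split a heavy class greedily, as in Bondy's theorem on induced subsets \cite{Bondy}.
Suppose that $J\subseteq I$ and that distinct $x,y\in P$ are parallel in $M_I$.
Since $M$ is simple, the unique circuit of $M$ in $\{x,y\}\cup(B-I)$ contains an element of $B-I$.
Adding that element to $I$ separates $x$ from $y$.
So, starting from $J$ and adding at most $a$ elements, we reach a set $I$ with $w(P,I)>a$.
Enlarge $I$ until it has exactly $a$ elements on each side of $J$.
The coloring then gives $w(P,I_0)=w(P,I)>a$.

Since $\varepsilon(M_{I_0})\le3a\lambda=a^2$, there are fewer than $a=r(M_J)$ heavy classes.
Some hyperplane of $M_J$ contains all of them.
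Its complement is a cocircuit of $M$ with at most $\lambda a\cdot a=b$ elements.
This cocircuit meets $J_i$ and avoids $B-J_i$, which proves the claim.
\end{proof}

Let $D_1,\dots,D_p$ be these cocircuits of $M$, and let $e_j$ lie only in $D_j$.
Apply Lemma \ref{lem: skew} to them in $M^*$, with $\rho=b$ and with $f(i)$ large enough for Lemma \ref{lem: quotient} to apply to the free sequence with $t=bi$.
We obtain index sets $I$ and $J$.
Let $W=\bigcup_{i\in I}D_i$.

For $j\in J$, the set $D_j-W$ is a union of circuits of $M^*/W$, so it contains a circuit $D_j'$ through $e_j$.
The sets $D'_j$ are mutually skew in $M^*/W$.
They are also disjoint: a common element of two of them would be a loop, and so would equal both of their elements $e_j$.
Contract from $M$ every element outside $W\cup\bigcup_{j\in J}D_j'$.
By duality, the sets $D'_j$ become mutually skew sets of rank one.
The simplification has rank at least $|J|=f(|I|)$ and has at most $|J|+b|I|$ elements.
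It is a quotient of the free matroid on its ground set, so Lemma \ref{lem: quotient} applies.
\end{proof}

\subsection{Quadratic density}

\begin{lemma}\label{lem: quadratic}
In case $(ii)$ of Theorem \ref{thm: GRT}, the class $\cC$ contains a rank-$n$ truncation of a Dowling geometry.
\end{lemma}
\begin{proof}
We begin by replacing the lifts and projections of Theorem \ref{thm: GN} with a contraction.

\begin{claim}\label{claim: T}
There is an integer $t$ with the following property.
If $M\in\cC$ has a spanning $B$-clique restriction, then there is a set $T$ with $|T|\le t$ so that each element of $M$ is spanned by $T$ and at most two elements of $B$.
\end{claim}
\begin{proof}
The quadratic bound excludes projective geometries of large rank, so Theorem \ref{thm: GN} gives $d$ and $\widehat M$, with $d$ depending only on $\cC$.
For each element $y$, choose $s(y)\subseteq B$ of size at most two that spans $y$ in $\widehat M$.
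For as long as possible, choose elements $y_1,y_2,\dots$ with
\[
y_j\notin\cl_M\big(Z_1\cup\dots\cup Z_{j-1}\cup s(y_j)\big),\qquad\text{where } Z_i=s(y_i)\cup\{y_i\}.
\]
When the process stops we may take $T=\bigcup_iZ_i$, so it suffices to bound its length.

If it runs long enough, then Lemma \ref{lem: skew} gives $I$ and $J$ with $|J|=d+3|I|+1$.
Let $W=\bigcup_{i\in I}Z_i$, let $Z=\bigcup_{j\in J}Z_j$, and let $B'=\bigcup_{j\in J}s(y_j)$.
Then
\[
r_M(Z)\ge\sum_{j\in J}r_{M/W}(Z_j)=\sum_{j\in J}\big(r_{M/W}(s(y_j))+1\big)\ge|B'|-3|I|+|J|>|B'|+d.
\]
But $r_{\widehat M}(Z)=|B'|$, a contradiction.
\end{proof}

An \emph{$\alpha$-web} is a matroid $M\in\cC$ with a set $V$ of elements, its \emph{vertices}, so that
\begin{itemize}[leftmargin=1.5em]
\item $|V|\le r(M)+t$, and any five vertices are independent,
\item each element is spanned by two vertices, and
\item for distinct $u,v\in V$, the set $H_{uv}=\cl(\{u,v\})-\{u,v\}$ has at least $\alpha$ elements.
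\end{itemize}
To \emph{trim} a set $V$ of nullity at most $t$, we repeatedly contract a circuit of size at most five contained in $V$, and remove that circuit from $V$.
Each step lowers the nullity, so at most $5t$ elements are lost.
Trimming $B$ in the matroid $M/T$ of Claim \ref{claim: T} gives arbitrarily large $1$-webs.
Let $\alpha\le\ell-1$ be the largest integer for which there are arbitrarily large $\alpha$-webs.

A triple $(u,v,w)$ of distinct vertices of an $\alpha$-web is \emph{bad} if, for some $a\in H_{uv}$, the line through $u$ and $w$ in $M/a$ has at least $\alpha+3$ points.
The next argument moves small configurations into place by identifying vertices, as in \cite[Lemma 4.1]{GN}.

\begin{claim}\label{claim: bad}
The number of disjoint bad triples in an $\alpha$-web is bounded.
\end{claim}
\begin{proof}
Otherwise, for each $m$, some $\alpha$-web has vertices $z_1,\dots,z_m$ and bad triples $(u_{ij},v_{ij},w_{ij})$ for $1\le i<j\le m$, all disjoint.
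For each pair $i<j$, contract the witness $a$ of its triple, a point of $H_{z_iu_{ij}}$, and a point of $H_{z_jw_{ij}}$.
Also contract all unused vertices.
Now every element is spanned by two of the $z_i$.
They have nullity at most $t$, since we contracted one element for each vertex that we discarded.
Trim them.

The five vertices $z_i,z_j,u_{ij},v_{ij},w_{ij}$ were independent, so the three contractions for the pair $i<j$ leave at least $\alpha+3$ points on the line through $z_i$ and $z_j$.
If both vertices survive trimming, then they are still independent, so these points are still distinct.
This gives arbitrarily large $(\alpha+1)$-webs, a contradiction.
\end{proof}

In a large $\alpha$-web, contract the vertices of a maximal family of disjoint bad triples, and then trim.
A point of $H_{uv}$ becomes a loop or parallel to a vertex if $u$ or $v$ is contracted.
Since any five surviving vertices are independent, the plane spanned by any three of them is unchanged up to simplification.
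So there are arbitrarily large $\alpha$-webs $(M,V)$ with no bad triple.

In such a web, let $u,v,w$ be distinct and let $a\in H_{uv}$.
Contracting $a$ keeps the points of the line $uw$ distinct.
Hence $|H_{uw}|=\alpha$, and each $b\in H_{vw}$ is parallel in $M/a$ to one of these points.
That point is neither $u$ nor $w$, so the line through $a$ and $b$ meets $H_{uw}$, necessarily in one point.
If $z$ is a fourth vertex and $e\in H_{wz}$, then $\{u,a,b,e\}$ has rank four.
So $\{a,b,e\}$ does not span $u$, and spans at most one point of $H_{uz}$.

By Lemmas \ref{lem: group} and \ref{lem: lines}, $M$ is a quotient of $Q_{|V|}(\Gamma)$ for a group $\Gamma$ of order $\alpha$.
Some group occurs for arbitrarily large $|V|$, and $r(M)\ge|V|-t$, so Lemma \ref{lem: quotient} applies.
\end{proof}

\subsection{Exponential density}

The next proof uses the fact that projections of a projective geometry are dense, an idea that underlies \cite{GNexp}.

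\begin{lemma}\label{lem: exponential}
In case $(iii)$ of Theorem \ref{thm: GRT}, the class $\cC$ contains a rank-$n$ truncation of a projective geometry.
\end{lemma}
\begin{proof}
Choose $t$ with $q^{t-1}>\lambda$.
Let $m$ be large, and let $M\in\cC$ have a spanning restriction $G\cong\PG(m-1,q)$.
Suppose that $C$ is an independent set of size $t$ that spans no point of $G$.

Take a maximal family of mutually skew lines of $G$, none of which is skew to $C$.
If it has $j$ members, then its union has rank $2j$ in $M$ and rank at most $j$ in $M/C$, so $j\le t$.
Let $F$ be the flat of $G$ that it spans.
If distinct points $x,y$ of $G$ are parallel in $M/C$, then by maximality and modularity their line meets $F$.
The common point is not a loop of $M/C$, so $x\in\cl_M(C\cup F)$.
This flat contains at most $q^{3t}$ points of $G$.
Therefore
\[
q^{m-1}-q^{3t}\le\varepsilon(M/C)\le\lambda q^{m-t},
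\]
which fails for large $m$.

So a maximal independent set $C$ that spans no point of $G$ has fewer than $t$ elements.
By maximality, every non-loop of $M/C$ is parallel to a point of $G$.
Thus $M/C$ has the same simplification as its restriction to $E(G)$.
This restriction is a quotient of $G$ of rank at least $m-t$, so Lemma \ref{lem: quotient} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $(i)$ failed for matroids of unbounded rank, then their contractions would form a class contradicting Theorem \ref{thm: class}.
So, for any prescribed $n'$, we may first contract $M$ to some $T^k(X_{n'+k})$.
There are finitely many possibilities for $k$ and $(X_m)$, independently of $n'$.
The proper flats of $T^k(X_{n'+k})$ are the flats of $X_{n'+k}$ of corank greater than $k$.
Color the remaining flats of $X_{n'+k}$ arbitrarily.
When $n'$ is large, Theorem \ref{thm: classical} with $n+k$ in place of $n$ gives a flat satisfying both $(i)$ and $(ii)$.
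\end{proof}

\section{Keeping an element}\label{sec: pointed}

Suppose that Theorem \ref{thm: pointed} fails for $\ell$ and $n$, and take a counterexample for each $R$.
Let $\cD$ be the class of pairs $(M,h)$ obtained from these by contractions that keep $h$.
If $M$ has an $M(K_R)$-minor, then $M/h$ has an $M(K_{R-1})$-minor, because no non-loop is spanned by all of the vertex-deleted subgraphs of a clique.
So Theorem \ref{thm: class} applies to the matroids $\si(M/h)$.
It gives an integer $k$ and a sequence $(X_m)$ of Dowling or projective geometries so that, for all large $m$, some $(M,h)\in\cD$ satisfies
\[
\si(M/h)=T^k(X_m).
\]
We call such a pair, with a fixed identification and with $m\ge k+5$, a \emph{model of size $m$}.
For a point $p$ of $X_m$, the \emph{fiber} over $p$ is the corresponding parallel class of $M/h$.
It has at most $\ell$ elements.
Contracting a point other than $h$ gives a model of size $m-1$, provided that $m>k+5$.
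All models below are large enough for the contractions that we make.

Our aim is the following lemma.

\begin{lemma}\label{lem: model}
There is a sequence $(Y_m)$, either $(Q_m(\Gamma,S))$ or $(P_m(q,A))$, so that, for arbitrarily large $m$, some model $(M,h)$ is a quotient of $Y_m$ with tip $h$ and satisfies $M/h=T^k(Y_m/h)$.
\end{lemma}

The bound on the fibers leaves finitely many possibilities for $(\Gamma,S)$ or $A$, so in the proof we may let them depend on $m$.

\subsection{Models over Dowling geometries}

\begin{proof}[Proof of Lemma \ref{lem: model} when $X_m$ is a Dowling geometry]
Call the joints of $X_m$ \emph{vertices}.
Let $S_u$ be the fiber over the vertex $u$, and let $H_{uv}$ be the union of the fibers over the other points of the line $uv$.
Contracting a point of $H_{uv}$ \emph{merges} $u$ and $v$.
This maps each of $S_u$ and $S_v$ injectively into the new vertex fiber, and maps each of $H_{uw}$ and $H_{vw}$ injectively into their common successor.
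Contracting a point of $S_u$ \emph{removes} $u$.
This leaves the sets $H_{vw}$ with $u\notin\{v,w\}$ unchanged, but moves $H_{uv}$ into the fiber over $v$, which may grow.

Let $\alpha$ be largest so that there are arbitrarily large models with $|H_{uv}|\ge\alpha$ for all $u,v$.
In such a model, call $(u,v,w)$ \emph{bad} if contracting some point of $H_{uv}$ leaves more than $\alpha$ points in $H_{uw}\cup H_{vw}$.
The number of disjoint bad triples is bounded.
Otherwise, in the notation of Claim \ref{claim: bad}, we could contract the witnesses, merge $u_{ij}$ with $z_i$ and $w_{ij}$ with $z_j$, and remove the unused vertices, contradicting the choice of $\alpha$.
Removing the vertices of a maximal family of disjoint bad triples gives arbitrarily large models with the following property.
\begin{itemize}
\item[$(*)$] Each $H_{uv}$ has size $\alpha$, and for distinct $u,v,w$, every line through a point of $H_{uv}$ and a point of $H_{vw}$ meets $H_{uw}$.
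\end{itemize}
Merging and removal preserve $(*)$, and from now on we consider only models that satisfy it.

Let $s$ be largest so that models can have arbitrarily many vertex fibers of size at least $s$.
There is then an integer $\beta$ so that no model has more than $\beta$ vertex fibers of size greater than $s$.
By removing vertices we obtain a large model with $|S_u|\ge s$ for all $u$.
Call a pair $\{u,v\}$ \emph{bad} if contracting some point of $H_{uv}$ gives the merged vertex a fiber of size greater than $s$.
There are at most $\beta$ disjoint bad pairs.
If $\{u,v\}$ is not bad, then $|S_u|=|S_v|=s$, and the lines through any $a\in H_{uv}$ define a bijection $S_v\to S_u$.

Remove the vertices of a maximal family of disjoint bad pairs.
At most $\beta$ of the remaining vertex fibers grow.
Remove each of the corresponding vertices $u$ by contracting a point of the \emph{original} fiber $S_u$.
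This makes each point of $H_{uv}$ parallel to an original point of $S_v$, so no further vertex fiber grows.
We obtain a large model $M$ with no bad pair.

Any set of at most four points that lies over independent points of $X_m$ is skew to $h$, so it spans at most one point in each fiber.
Together with $(*)$, this verifies the hypotheses of Lemma \ref{lem: group}, and we obtain a group $\Gamma$ and labels $\psi_{uv}$.
Let $a\in H_{uv}$, $b\in H_{vw}$, and $x\in S_w$.
Since $\{a,b,x\}$ spans at most one point of $S_u$, the bijection defined by $ab$ is the composition of those defined by $a$ and $b$.
So the points with identity label identify all $S_u$ with a single set $S$.
Composing with these points shows that the permutation of $S$ defined by $a$ depends only on its label.
Thus $\Gamma$ acts on $S$.
If $\gamma\ne1$ fixed two points of $S$, then the points of $H_{uv}$ labeled $1$ and $\gamma$ would lie on two distinct common lines.
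So the action is Frobenius.

Let $a,a'\in H_{uv}$ have distinct labels $\gamma,\gamma'$.
Since $\{u,v\}$ is not bad, $a'$ is parallel in $M/a$ to exactly one point of $S_v\cup\{h\}$.
That point is in $S_v$ exactly when $\gamma^{-1}\gamma'$ has a fixed point.
Hence $a,a',h$ are collinear exactly when $\gamma^{-1}\gamma'\in\Gamma_1$.
We have now identified $E(M)$ with the ground set of $Y_m=Q_m(\Gamma,S)$ so that every line of $Y_m$ has rank two in $M$.
By Lemma \ref{lem: lines}, $M$ is a quotient of $Y_m$.
The Dowling geometries $\si(Y_m/h)$ and $X_m$ have the same points and lines, so they are equal by the same lemma.
\end{proof}

\subsection{Models over projective geometries}

\begin{proof}[Proof of Lemma \ref{lem: model} when $X_m=\PG(m-1,q)$]
Let $s$ be largest so that models can have arbitrarily many independent points of $X_m$ with fibers of size at least $s$.
There is an integer $\beta$ so that, in every model, the points with larger fibers have rank at most $\beta$ in $X_m$.
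A sufficiently large independent set can be mapped linearly onto the set of all points of any prescribed $X_{m'}$.
Contracting points over a basis of the kernel gives a model of size $m'$ with every fiber of size at least $s$.
Take such a model of large size.

Call a line $L$ of $X_m$ \emph{bad} if contracting some point over $L$ collapses the other fibers over $L$ to a fiber of size greater than $s$.
If $L$ is not bad, then it is \emph{saturated}: every line of $M$ through two points in different fibers over $L$ meets all fibers over $L$.
There are at most $\beta$ mutually skew bad lines.
Let $D$ be the span of a maximal such family, and let $W$ be a complement of $D$ in $X_m$.
No line in $W$ is bad.

Contract points over a basis of $D$.
The points of $W$ whose fibers grow span a flat $D'$ of rank at most $\beta$.
Now contract original points over a basis of $D'$.
By saturation, every point in a remaining fiber is parallel to an original point over a fixed complement of $D'$ in $W$.
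So we obtain a large model $M$ in which every line is saturated.
This has the following consequence.
\begin{itemize}
\item[$(\dagger)$] Three points over a basis of a plane $\Pi$ of $X_m$ span exactly one point in each fiber over $\Pi$, and these points form a copy of $\Pi$.
\end{itemize}
Indeed, saturation gives at least one point in each fiber, and the three points do not span $h$.

It remains to introduce coordinates.
For a nonzero vector $v\in\GF(q)^m$, let $E_v$ be the fiber over $\langle v\rangle$.
We can choose one point $\sigma(v)$ in each fiber so that $\sigma$ maps lines to lines.
To extend such a choice from a subspace by one dimension, pick a point over a new basis vector and use the lines that join it to the points already chosen; this works by $(\dagger)$.

For independent $u$ and $v$, projection from $\sigma(u-v)$ is a bijection $\tau_{uv}\colon E_u\to E_v$, with inverse $\tau_{vu}$.
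By $(\dagger)$ we have
\begin{equation}\label{eq: cocycle}
\tau_{vw}\tau_{uv}=\tau_{uw}
\end{equation}
for independent $u,v,w$.
For arbitrary nonzero $u,v$, put $\tau_{uv}=\tau_{zv}\tau_{uz}$, where $z\notin\langle u,v\rangle$.
Any two choices of $z$ give the same map, by \eqref{eq: cocycle} and comparison with a third choice outside the span of all four vectors.
Then \eqref{eq: cocycle} holds for all triples.
So there are a set $A$ and bijections $a\mapsto[v,a]$ from $A$ to $E_v$ with $\tau_{uv}[u,a]=[v,a]$.
There is an element $0\in A$ with $[v,0]=\sigma(v)$ for all $v$.

For independent $u,v$, define $a+b$ by requiring that $[u,a]$, $[v,b]$, and $[u+v,a+b]$ be collinear.
If $u,u',v$ are independent, then the plane through $[u,a]$, $[v,b]$, and $\sigma(u-u')$ contains $[u',a]$ and $[u'+v,a+b]$.
So replacing $u$ by $u'$ does not change the operation.
The same is true for $v$, and hence the operation does not depend on $(u,v)$.
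It is therefore commutative, and it is associative by $(\dagger)$.
It is cancellative and has identity $0$, so the finite set $A$ is an abelian group.

For a nonzero scalar $\mu$, define $\mu a$ by $[\mu v,\mu a]=[v,a]$, and put $0a=0$.
This does not depend on $v$, since $\tau_{\mu u,\mu v}=\tau_{uv}$.
The definitions give $1a=a$, $\mu(\nu a)=(\mu\nu)a$, and $\mu(a+b)=\mu a+\mu b$.
The line through $[u,a]$ and $[v,b]$ consists of $[u,a]$ and the points $[\mu u+v,\mu a+b]$.
Applying this to $[u,a]$ and $[v,0]$, and then to $[u,a]$ and $[\nu u+v,\nu a]$, gives $(\mu+\nu)a=\mu a+\nu a$.
So $A$ is a vector space.
Identify $[v,a]$ with the equation $\sum_iv_ix_i=a$.
By Lemma \ref{lem: lines}, $M$ is a quotient of $Y_m=P_m(q,A)$, and $\si(Y_m/h)=X_m$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: pointed}]
Take $M$ from Lemma \ref{lem: model} with $m$ large.
If $k=0$, then $M=Y_m$, and contracting to rank $n$ gives outcome $(i)$.
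So let $k\ge1$.
Color each affine flat of $Y_m$ of dimension $k-1$ according to whether it spans $h$ in $M$.
Theorem \ref{thm: classical} gives an affine flat $F$ of dimension $n+k-1$ above which only one of these colors occurs.
A basis of $F$ is independent in $M/h$, so $F$ does not span $h$ in $M$.

Let $Y=\si(Y_m/F)$ and let $M'$ be the restriction of $M/F$ to $E(Y)$.
Then $M'$ is a rank-$n$ quotient of $Y$ with $M'/h=T^k(Y/h)$, and $\si(M')=\si(M/F)$.
Let $\cB$ be the family of independent $n$-sets of $Y/h$.
Each of them spans $M'/h$, and either all or none of them span $h$ in $M'$.

Suppose that all do, so they are bases of $M'$.
Any other independent $n$-set of $Y$ spans $h$ in $Y$.
It therefore has the same closure as the union of $h$ and an independent $(n-1)$-set of $Y/h$, and is a basis of $M'$ as well.
Thus $M'=T^k(Y)$, which is outcome $(i)$.

Suppose that none do.
Then each member of $\cB$ spans a hyperplane of $M'$ that avoids $h$, and each of its $(n-1)$-subsets spans the same hyperplane.
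Since $\cB$ is the set of bases of a truncation of $Y/h$, its members are connected by single exchanges, and they cover $E(Y)-h$.
So $E(Y)-h$ is a hyperplane of $M'$, which gives outcome $(ii)$.
In each case we have contradicted the choice of $\cD$.
\end{proof}

\section{Consequences}\label{sec: consequences}

\begin{corollary}\label{cor: uniform}
Let $M_1,M_2,\dots$ be finite simple matroids so that $r(M_n)=n$ and $\si(M_n/e)\cong M_{n-1}$ for all $n\ge2$ and all $e\in E(M_n)$.
Then there are a standard sequence $(X_m)$ and an integer $k\ge0$ so that $M_n\cong T^k(X_{n+k})$ for all $n\ge2$.
\end{corollary}
\begin{proof}
Every rank-$2$ contraction of $M_n$ is isomorphic to $M_2$, so the sequence lies in some $\cU(\ell)$.
Apply Theorem \ref{thm: class} to this class, which has one member of each rank.
\end{proof}

\begin{corollary}\label{cor: representable}
For all $\ell,n\ge2$, every matroid of sufficiently large rank with no $U_{2,\ell+2}$-minor and no $U_{\ell,\ell+2}$-minor has a contraction isomorphic to $U_{n,n}$, $U_{n,n+1}$, $Q_n(\Gamma)$ for some $\Gamma$, or $\PG(n-1,q)$ for some $q$.
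\end{corollary}
\begin{proof}
We may assume that $n\ge\ell$.
A Dowling or projective geometry of rank $n+k$ has a spanning circuit, so for $k\ge1$ its $k$-fold truncation has a $U_{n,n+2}$-restriction.
The same is true of $U_{n,n+k}$ for $k\ge2$.
Since $U_{n,n+2}$ has a $U_{\ell,\ell+2}$-minor, only the listed outcomes of Theorem \ref{thm: main} remain.
\end{proof}

For binary matroids the list is $U_{n,n}$, $U_{n,n+1}$, $M(K_{n+1})$, and $\PG(n-1,2)$.
We finish by proving \cite[Conjecture 7.1]{Walsh}, which needs only Section \ref{sec: geometries}.

\begin{proposition}\label{prop: universal}
Let $\Gamma$ be a Frobenius group with kernel $\Gamma_1$ and set $\cA$ of complements, and let $S$ be the set of cosets of a complement $\Gamma_2$.
Then the matroids $Q_{r-1}(\Gamma,S)$ with $r\ge2$ form a sequence of universal models for Walsh's class $\cM(\Gamma,\Gamma_1,\cA)$.
\end{proposition}
\begin{proof}
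By Example \ref{ex: Walsh}, these matroids are in the class, and each simple member $M$ of the class is a restriction of some $Q_m(\Gamma,S)$.
If $r(M)=r$, then $M$ is a restriction of a rank-$r$ contraction of $Q_m(\Gamma,S)$.
This contraction is $Q_{r-1}(\Gamma,S)$ if the tip survives, and is $Q_r(\Gamma/\Gamma_1)\cong Q_r(\Gamma_2)$ otherwise.

It remains to find $Q_r(\Gamma_2)$ inside $Q_{r-1}(\Gamma,S)$.
Let $s_0$ be the point fixed by $\Gamma_2$, and let $s_1$ be any other point of $S$, so $\Gamma_2$ acts regularly on the orbit of $s_1$.
Take the constants $x_u=s_0$ as the first $r-1$ joints and $h$ as the last.
For $\gamma\in\Gamma_2$, take the edges $x_u=\gamma x_v$, and regard $x_u=\gamma s_1$ as an edge to the last joint.
Every line of $Q_r(\Gamma_2)$ has rank two in this rank-$r$ restriction, so it is $Q_r(\Gamma_2)$ by Lemma \ref{lem: lines}.
\end{proof}

\section{Future work}\label{sec: future}

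The clique minor cannot be dropped from Theorem \ref{thm: pointed}, as the tip of a binary spike shows.
Spikes have many different patterns of dependent transversals, so a version for sparse matroids would need a longer list.
Keeping more than one element in the dense case seems more approachable.

\begin{problem}
For a fixed $t\ge2$, find the unavoidable contractions of matroids in $\cU(\ell)$ with a large clique minor when a specified rank-$t$ restriction must be preserved.
\end{problem}

Part $(ii)$ of Theorem \ref{thm: main} fails when long lines are allowed, but part $(i)$ may have an analogue involving gain graphs over infinite groups.

\begin{problem}
Describe the unavoidable contractions of large matroids with no $U_{s,2s}$-minor.
\end{problem}

Finally, we have made no attempt to bound $R$ in Theorem \ref{thm: main}.
We do not know whether part $(i)$ can be proved without the partition theorems, with correspondingly smaller bounds.

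\end{document}
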